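\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,algorithm,algorithmic,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\makeatletter
\newenvironment{protocol}[1][htb]{\renewcommand{\ALG@name}{Protocol}\begin{algorithm}[#1]}{\end{algorithm}}
\makeatother

\title{Polylogarithmic regret for online regression with an ERM oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online regression with covariates drawn independently from a distribution $\mu$ and responses chosen by an adaptive adversary. The learner competes with a class $\cF$ that it can reach only through a weighted empirical risk minimization (ERM) oracle. For strongly convex losses such as the square loss, exponential weights has regret $O(\log|\cF|)$ but enumerates $\cF$. The oracle-efficient guarantees known so far grow at least like $\sqrt T$. We show that an oracle is enough for polylogarithmic regret. If $\mu$ can be sampled, the midpoint of two perturbed leaders has expected regret $O(\log|\cF|\log T)$. Our main result needs no access to $\mu$: with $O(\log T)$ oracle calls per round, the regret is $O\big(\log^2(|\cF|T/\delta)\log^3T\big)$ with probability $1-\delta$, at all horizons $T$ simultaneously. For a class of pseudo-dimension $p$, the same bound holds with $p\log T$ in place of $\log|\cF|$. We also show that least squares with Gaussian perturbations of the past responses, the obvious candidate when $\mu$ is unknown, can have regret polynomial in $T$.
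\end{abstract}

\section{Introduction}

We consider online regression in the hybrid model of \citet{LM09}, where the covariates are random and the responses are adversarial. Let $\mu$ be a probability distribution on a space $\cX$, and let $\cF$ be a class of functions from $\cX$ to $[0,1]$. We take $\cF$ countable to avoid questions of measurability. The game is given in Protocol~\ref{prot}, and the learner wants to keep small the regret
\[
\cR_T=\sum_{t=1}^T\ell(\hat y_t,y_t)-\inf_{f\in\cF}\sum_{t=1}^T\ell(f(x_t),y_t).
\]
No relation between the responses and $\cF$ is assumed.

\begin{protocol}
\caption{Online regression with random covariates}\label{prot}
\begin{algorithmic}
\FOR{each round $t=1,2,\dots$}
\STATE A covariate $x_t\sim\mu$ is drawn independently of the past and shown to both players.
\STATE The adversary chooses $y_t$, knowing $x_t$ and everything from earlier rounds.
\STATE The learner, using fresh private randomness, predicts $\hat y_t\in[0,1]$.
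\STATE The learner observes $y_t$ and incurs $\ell(\hat y_t,y_t)$.
\ENDFOR
\end{algorithmic}
\end{protocol}

The class is too large to enumerate, and the learner reaches it through an \emph{ERM oracle}. Given points $z_1,\dots,z_m$ and bounded functions $h_1,\dots,h_m:[0,1]\to\mathbb R$, the oracle returns some $f\in\cF$ that minimizes $\sum_ih_i(f(z_i))$ up to an additive error $1$. The answer is a fixed measurable function of the input, and the learner can evaluate it at any point. This is weighted ERM with example-dependent losses, as in \citet{BDGR22}. For a $\{0,1\}$-valued class it is ordinary weighted classification. A learner is \emph{oracle-efficient} if it runs in polynomial time when oracle calls and evaluations have unit cost.

We make the following assumption, where $\ell'$ is the derivative in the first argument.

\begin{assumption}\label{ass}
There is $\alpha\in(0,1]$ such that, for every response $y$:
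\begin{itemize}
\item \textbf{Curvature:} $\ell(\cdot,y)$ is $\alpha$-strongly convex on $[0,1]$.
\item \textbf{Regularity:} $\ell(\cdot,y)$ is differentiable, $|\ell'(\cdot,y)|\le1$, and $\ell'(\cdot,y)$ is $1$-Lipschitz.
\end{itemize}
\end{assumption}

\begin{remark}
The square loss $\ell(v,y)=\frac12(v-y)^2$ with $y\in[0,1]$ satisfies this with $\alpha=1$. After rescaling, so does the logistic loss with bounded scores. The curvature is in the scalar prediction only, and $\cF$ need not be convex.
\end{remark}

Under Assumption~\ref{ass} the loss is $\alpha$-exp-concave, so exponential weights has regret at most $\alpha^{-1}\log|\cF|$ \citep{Vovk90}. It pays for this by maintaining a weight for every hypothesis. Oracle-efficient learners for the hybrid model have recently reached regret of order $\sqrt T$, which is optimal for classification \citep{BH26}. For curved losses this leaves an exponential gap, and the following question:
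\begin{center}
\emph{Can an oracle-efficient learner have regret polylogarithmic in $T$?}
\end{center}
To our knowledge no rate below $\sqrt T$ was known for general classes, even when $\mu$ is given. We answer the question positively, with and without access to $\mu$. Figure~\ref{fig} summarizes the bounds.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & Lower bound & Earlier upper bounds & This paper\\ \hline
$\mu$ can be sampled & $d$ & $\sqrt{dT}$ [1] & $d\log T$\\
 & [Prop.~\ref{prop:low}] & & [Thm~\ref{thm:known}]\\ \hline
$\mu$ unknown & $d$ & $T^{3/4}$ [2] & $(d+\log T)^2\log^3T$\\
 & [Prop.~\ref{prop:low}] & $\sqrt{dT}$ for classification [3] & [Thm~\ref{thm:main}]\\ \hline
\end{tabular}
\caption{Regret of oracle-efficient learners, with $d=\log|\cF|$ and $\alpha$ constant. Logarithmic factors are omitted from the earlier bounds, none of which uses curvature. [1] = \citet{BDGR22,HHSY22}; [2] = \citet{WSS24}, dependence on $d$ omitted; [3] = \citet{BH26}.}\label{fig}
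\end{figure}

Our starting point is an idea of \citet{SB22}, who studied prediction with few observed experts. They center their loss estimates at an expert drawn from the learner's own distribution, which makes the estimation error proportional to a variance under that distribution. They then play the midpoint of two independent draws, and the curvature of the loss refunds that variance. In our problem the losses are fully observed, and the error comes instead from the perturbation that stabilizes the oracle. We show that this error can be centered and refunded in the same way.

Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:known} treats the case where $\mu$ can be sampled, in which the mechanism is easiest to see. Section~\ref{sec:main} contains the main result. Section~\ref{sec:low} gives lower bounds, and the appendix contains the remaining proofs.

\section{Discussion of related work}\label{sec:rel}

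\paragraph{Oracle-efficient learning with $\sqrt T$ regret:}
Follow-the-perturbed-leader \citep{KV05} is the standard way to turn an optimizer into an online learner. Some restriction on the adversary is needed, since \citet{HK16} showed that nontrivial regret can otherwise require about $\sqrt{|\cF|}$ time. When future covariates can be simulated, random playout gives rates of order $\sqrt T$ \citep{RSS12}. This extends to smoothed covariates, whose conditional densities with respect to a known measure are bounded \citep{BDGR22,HHSY22}.

\paragraph{Unknown covariate distribution:}
\citet{WSS24} gave the first oracle-efficient learner with sublinear regret. \citet{OKK26} obtained optimal rates when the adversary is confined to a known class of labeling functions. The closest work to ours is \citet{BH26}, who perturb the observed covariates with Gaussian noise and prove expected regret $O(\sqrt{T\log|\cF|}\log^2T)$ for classification. \citet{VBRS26} treat smoothed covariates with an unknown base measure. These results do not provide fast rates, and our proofs do not rely on them.

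\paragraph{Fast rates without a computational constraint:}
Polylogarithmic regret is attainable in the hybrid model by aggregating a cover of the class \citep{WHGS23}. \citet{BHS23} prove logarithmic regret for the log loss with smoothed covariates and ask whether such mixture methods can be made oracle-efficient. Their own oracle-efficient rate is $T^{4/5}$. \citet{CY26} study smoothed regression with adversarial responses and also leave oracle-efficiency open. We settle the corresponding question for independent covariates and strongly convex losses.

\paragraph{Techniques taken from elsewhere:}
Besides the argument of \citet{SB22}, we use the following ideas. A Poisson number of artificial samples is the device of \citet{HHSY22}. Gaussian noise on observed covariates follows \citet{BH26}. Suprema with a negative quadratic offset are studied by \citet{LRS15}. Summing online learners that work at different scales is in the spirit of \citet{GG15}, and recentering on doubling epochs resembles \citet{HK14}. Second-order corrections of the rewards go back to \citet{CMS07}. Lemma~\ref{lem:iso} uses the Ornstein--Uhlenbeck resampling familiar from \citet{Cha14}.

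\section{Main results: An upper bound in expectation when $\mu$ can be sampled}\label{sec:known}

In this section $\cF$ is finite, and the oracle is exact with ties broken by a fixed order. Write $L_t(f)=\sum_{s\le t}\ell(f(x_s),y_s)$ and $\mu(h)=\int h\,d\mu$. Algorithm~\ref{alg:known} draws two independent perturbed leaders and plays their midpoint. Its oracle calls involve only the loss and linear terms.

\begin{algorithm}[ht]
\caption{Midpoint of two perturbed leaders}\label{alg:known}
\begin{algorithmic}
\FOR{each round $t=1,2,\dots$}
\FOR{$i=1,2$, independently}
\STATE Draw $N\sim\mathrm{Poisson}(t)$, points $z_1,\dots,z_N\sim\mu$ and uniform signs $e_1,\dots,e_N$.
\STATE Let $f^{(i)}$ minimize $L_{t-1}(f)+\sum_{j\le N}e_jf(z_j)$ over $\cF$.
\ENDFOR
\STATE Predict $\hat y_t=\frac12f^{(1)}(x_t)+\frac12f^{(2)}(x_t)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:known}
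Under Assumption~\ref{ass}, Algorithm~\ref{alg:known} satisfies, for every $T\ge1$,
\[
\E[\cR_T]\le\frac{36}{\alpha}\log|\cF|\,\log(eT).
\]
\end{theorem}

\begin{proof}
Let $\Pi_n$ be a Poisson process on $\cX\times\{\pm1\}$ with intensity $n\,\mu\otimes\mathrm{Unif}\{\pm1\}$. Write $\Pi_n(f)=\sum_{(z,e)\in\Pi_n}ef(z)$ and
\[
\Phi(L,n)=\E\min_{f\in\cF}\big[L(f)+\Pi_n(f)\big].
\]
Fix $t$ and condition on the earlier rounds. Let $\hat f$ minimize $L_{t-1}+\Pi_t$, and let $f^{x,e}$ be the minimizer after the point $(x,e)$ is added to $\Pi_t$. Put
\[
m(x)=\E\hat f(x),\qquad V=\int\Var(\hat f(x))\,d\mu(x),\qquad J(x)=\E\big[f^{x,-1}(x)-f^{x,+1}(x)\big].
\]

\emph{Centering.} For a Poisson process $\Pi$ with intensity $\nu$, Mecke's formula states that $\E\sum_{w\in\Pi}H(w,\Pi)=\int\E H(w,\Pi+\delta_w)\,d\nu(w)$ \citep[Theorem 4.1]{LP17}. It gives $\E\Pi_t(\hat f)=-\frac t2\mu(J)$. Since $\E\Pi_t(m)=0$, we also have $\frac t2\mu(J)=\E[-\Pi_t(\hat f-m)]$. For fixed $f$ and $\lambda\in(0,1]$,
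\[
\E e^{-\lambda\Pi_t(f-m)}=\exp\big\{t\,\mu\big(\cosh(\lambda(f-m))-1\big)\big\}\le\exp\big\{t\lambda^2\mu\big((f-m)^2\big)\big\}.
\]
Hence $\E\max_f[-\Pi_t(f-m)-t\lambda\mu((f-m)^2)]\le\lambda^{-1}\log|\cF|$. Evaluating at $\hat f$ gives
\begin{equation}\label{eq:J}
\mu(J)\le2\lambda V+\frac{2\log|\cF|}{\lambda t}.
\end{equation}

\emph{Increasing the noise.} Obtain $\Pi_{t-1}$ by deleting each point of $\Pi_t$ independently with probability $1/t$. Using $\hat f$ as a candidate for the thinned problem,
\begin{equation}\label{eq:noise}
\Phi(L_{t-1},t)-\Phi(L_{t-1},t-1)\ge\tfrac1t\E\Pi_t(\hat f)=-\tfrac12\mu(J).
\end{equation}

\emph{Adding the new loss.} Suppose that $f_i$ minimizes $W(f)+h_i(f(x))$ for $i=1,2$, and that $h_1-h_2$ is strictly increasing. Adding the two optimality inequalities gives $f_1(x)\le f_2(x)$. Now fix $(x_t,y_t)$ and let $f^+$ minimize $L_t+\Pi_t$. The maps $v\mapsto v\pm\ell(v,y_t)$ are strictly increasing, so both $f^+(x_t)$ and $\hat f(x_t)$ lie in $[f^{x_t,+1}(x_t),f^{x_t,-1}(x_t)]$. Therefore
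\begin{equation}\label{eq:loss}
\Phi(L_t,t)-\Phi(L_{t-1},t)\ge\E\,\ell(f^+(x_t),y_t)\ge\E\,\ell(\hat f(x_t),y_t)-J(x_t).
\end{equation}

\emph{The midpoint.} By strong convexity and the independence of the two draws,
\begin{equation}\label{eq:mid}
\E\,\ell(\hat y_t,y_t)\le\E\,\ell(\hat f(x_t),y_t)-\tfrac\alpha4\Var(\hat f(x_t)).
\end{equation}
Combine \eqref{eq:J}--\eqref{eq:mid}, average over $(x_t,y_t)$, and take $\lambda=\alpha/12$. This yields
\[
\E\big[\ell(\hat y_t,y_t)-\Phi(L_t,t)+\Phi(L_{t-1},t-1)\big]\le\tfrac32\mu(J)-\tfrac\alpha4V\le\frac{36\log|\cF|}{\alpha t}.
\]
Sum over $t$, and use $\Phi(0,0)=0$ and $\Phi(L_T,T)\le\min_fL_T(f)$.
\end{proof}

\section{Main results: A high probability upper bound when $\mu$ is unknown}\label{sec:main}

When $\mu$ is unknown, the only points available for a perturbation are past covariates. The adversary has seen them, so they are no longer exchangeable with the next covariate. This is a real obstruction. A hypothesis can become the leader because of a large value at one point, and then lose slowly through small errors at many points. Curvature refunds almost none of that loss. Proposition~\ref{prop:fail} turns this scenario into a polynomial lower bound. Algorithm~\ref{alg:main} avoids it by learning large and small deviations separately.

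Time is divided into epochs $I_k=\{2^k,\dots,2^{k+1}-1\}$. We describe epoch $k\ge2$ and write $n=2^{k-1}=|I_{k-1}|$.

\medskip\noindent\textbf{Centering:} The learner first fits a hypothesis $a\in\cF$ to its \emph{own predictions} in epoch $k-2$. The regret in epoch $k$ against $f$ will be controlled by the squared distance between $f$ and $a$. That distance is in turn controlled by $\sum_{t\in I_{k-2}}(f(x_t)-\hat y_t)^2$, which curvature subtracts from the regret.

\medskip\noindent\textbf{Splitting by amplitude:} A \emph{band} is a pair $b=(\sigma,j)$ with $\sigma\in\{\pm1\}$ and $1\le j\le k$. Its amplitude is $A_b=2^{-j}$ and its sign is $\sigma_b=\sigma$. For $u\in[0,1]$ define
\begin{equation}\label{eq:bands}
\psi_b(f,x,u)=\mathbf 1\big\{\sigma_b(f(x)-a(x))>A_b(1+u)\big\},\qquad\varphi_b(f,x)=\int_0^1\psi_b(f,x,u)\,du.
\end{equation}
Then $f-a$ is within $2^{-k}$ of $\sum_b\sigma_bA_b\varphi_b(f,\cdot)$. Each band has its own perturbed leader, and different bands may select different hypotheses.

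\medskip\noindent\textbf{Perturbation and correction:} Let $g_s=-\ell'(\hat y_s,y_s)$, let $(u_s)_{s\in I_{k-1}}$ be independent and uniform on $[0,1]$, and let $\gamma\in\mathbb R^{I_{k-1}}$. In round $t$, band $b$ maximizes
\begin{equation}\label{eq:W}
W_{b,t}(f;\gamma)=\sum_{s\in I_k,\,s<t}(\sigma_bg_s-\eps_b)\,\varphi_b(f,x_s)+\sum_{s\in I_{k-1}}(\kappa\gamma_s-\eps_b)\,\psi_b(f,x_s,u_s),
\end{equation}
which takes one oracle call. The correction $\eps_b$ is proportional to $A_b$. It penalizes deviations from the center and pays for the instability of the leader.

\medskip
Let $d(n)=\log|\cF|$ if $\cF$ is finite. Alternatively, if $\cF$ has pseudo-dimension $p$, let $d(n)=p\log(64n^3+1)$. The parameters of the epoch are
\begin{equation}\label{eq:par}
c=\frac{\alpha}{864},\quad q=\Big\lceil\frac6c\Big\rceil,\quad\eps_b=cA_b,\quad D=d(n)+\log\frac{64n^2}{\delta},\quad\kappa=\sqrt{D\log(en)}.
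\end{equation}

\begin{algorithm}[ht]
\caption{Centered perturbed leaders, one family per amplitude}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input parameters:} $\alpha$, $\delta$ and $d(\cdot)$.
\STATE Predict $1/2$ in rounds $1,2,3$.
\FOR{each epoch $k=2,3,\dots$}
\STATE Call the oracle to get $a\in\cF$ minimizing $\sum_{t\in I_{k-2}}(f(x_t)-\hat y_t)^2$.
\STATE Draw $(u_s)_{s\in I_{k-1}}$ and set the parameters by \eqref{eq:par}.
\FOR{each round $t\in I_k$}
\FOR{each band $b$ and each $i=1,\dots,q$}
\STATE Draw a fresh standard Gaussian vector $\gamma$.
\STATE Call the oracle to get $f_{b,i}\in\cF$ maximizing $W_{b,t}(\cdot\,;\gamma)$.
\ENDFOR
\STATE Predict $\displaystyle\hat y_t=a(x_t)+\sum_b\frac{\sigma_bA_b}{q}\sum_{i=1}^q\varphi_b(f_{b,i},x_t)$.
\STATE Observe $y_t$ and set $g_t=-\ell'(\hat y_t,y_t)$.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
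Suppose Assumption~\ref{ass} holds, and let $\delta\in(0,1)$. For every distribution $\mu$ and every adversary, the predictions of Algorithm~\ref{alg:main} lie in $[0,1]$. With probability at least $1-\delta$, for all $T\ge2$,
\[
\cR_T\le\frac C\alpha\Big(d(T)+\log\frac T\delta\Big)^2\log^3T,
\]
where $C$ is a numerical constant. Round $t$ uses $O(\alpha^{-1}\log t)$ oracle calls, each on $O(t)$ points.
\end{theorem}

\paragraph{Discussion}
The algorithm needs neither $\mu$ nor the horizon. For the square loss and a class of pseudo-dimension $p$, the regret is $O(p^2\log^5T)$ at fixed confidence. This covers classes such as thresholds, for which adversarial covariates force linear regret.

The proof compares each perturbed leader with a Gibbs distribution that appears only in the analysis. A draw from that distribution nearly maximizes \eqref{eq:W}. Lemma~\ref{lem:iso} shows that all near-maximizers are close to the leader on the perturbed points, and uniform convergence transfers this closeness to $\mu$. The lemma needs binary features, which is the reason for the random thresholds $u_s$. Details are in Appendices~\ref{app:iso}--\ref{app:main}.

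\section{Lower bounds}\label{sec:low}

Both statements concern the square loss and are proved in Appendix~\ref{app:low}. The first is the standard statistical bound. It shows that Theorem~\ref{thm:known} is optimal up to the factor $\log T$.

\begin{proposition}\label{prop:low}
For all integers $1\le p\le T$ there are $\mu$ and a class with $|\cF|=2^p$ such that every learner has $\E[\cR_T]\ge p/16$ against some adversary.
\end{proposition}

The second shows that one cannot simply move the perturbation of Algorithm~\ref{alg:known} onto the past covariates as Gaussian noise. Let $\hat f_t$ minimize
\begin{equation}\label{eq:naive}
\sum_{s<t}\Big[\tfrac12(f(x_s)-y_s)^2+\gamma_sf(x_s)\Big]
\end{equation}
over $\cF$, where the $\gamma_s$ are fresh standard Gaussian variables. This is least squares with perturbed responses.

\begin{proposition}\label{prop:fail}
There is $c_0>0$ such that, for all large $T$, there are $\mu$, a class with $|\cF|=T+1$ and an adversary with the following property. A learner that predicts the average of any fixed number of independent copies of $\hat f_t(x_t)$ has $\E[\cR_T]\ge c_0T^{1/4}/\sqrt{\log T}$.
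\end{proposition}

\section{Discussion and open questions}

\begin{itemize}
\item Theorem~\ref{thm:main} is quadratic in $\log|\cF|$, while the lower bound is linear. We do not know whether the square is necessary when $\mu$ is unknown.
\item Algorithm~\ref{alg:known} adds only linear terms to the loss. Algorithm~\ref{alg:main} gives the oracle ramp and step functions, which for real-valued classes can be harder to optimize than least squares. It remains open whether a least-squares oracle is enough when $\mu$ is unknown.
\item The centering step uses curvature that is bounded below for every response and comparable to the squared Lipschitz constant. Our bounds therefore do not give polylogarithmic regret for the log loss with probabilities close to $0$ or $1$.
\end{itemize}

\appendix
\bigskip
\noindent{\bf\Large Appendix: detailed proofs}

\section{Notation}

\begin{itemize}
\item $C$ is a numerical constant whose value may change from line to line.
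\item In epoch $k$ we use the parameters \eqref{eq:par} and put $\eta=\log(64n^2/\delta)$. Thus $D=d(n)+\eta$ and $D\ge\max\{4,\log(en)\}$.
\item $\E_\gamma$ integrates over a standard Gaussian vector $\gamma$, with the history of the game held fixed.
\item $G(m)$ is the largest number of patterns $(\mathbf 1\{f(z_i)>\theta_i\})_{i\le m}$, $f\in\cF$, over all choices of $m$ pairs $(z_i,\theta_i)$. Lowering the thresholds slightly shows that $G(m)$ also bounds the number of patterns with non-strict inequalities.
\end{itemize}
Sauer's lemma gives $G(m)\le\min\{|\cF|,(m+1)^p\}$, so $\log G(64n^3)\le d(n)$. Using the thresholds $0,\frac1r,\dots,\frac{r-1}r$ at each point shows that, on any $m$ points, $\cF$ has a sup-norm cover of radius $1/r$ with at most $G(mr)$ elements, all in $\cF$.

\section{Some preliminary technical results}

The three lemmas of this section are standard. We include proofs to fix the constants.

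\begin{lemma}\label{lem:gauss}
Let $P\subseteq\{0,1\}^n$ with $1\le|P|\le e^D$. For every $\lambda>0$,
\[
\E_\gamma\max_{v\in P}\Big(\ip\gamma v-\frac\lambda2\|v\|_1\Big)\le\frac D\lambda.
\]
\end{lemma}
\begin{proof}
For each $v$, $\E_\gamma\exp(\lambda\ip\gamma v-\lambda^2\|v\|_1/2)=1$. Bound the maximum of the exponentials by their sum, and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(X_s)$ be an adapted sequence in $[0,1]$, and let $\bar X_s$ be the conditional mean of $X_s$ given the past. Each of the following holds for all $t$ simultaneously with probability at least $1-e^{-\eta}$:
\[
\sum_{s\le t}X_s\le2\sum_{s\le t}\bar X_s+\eta,\qquad\qquad\sum_{s\le t}\bar X_s\le2\sum_{s\le t}X_s+2\eta.
\]
\end{lemma}
\begin{proof}
On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence $\exp\sum_{s\le t}(X_s-2\bar X_s)$ and $\exp\sum_{s\le t}(\bar X_s/2-X_s)$ are supermartingales. Apply Ville's maximal inequality.
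\end{proof}

\begin{lemma}\label{lem:unif}
Let $Z_1,\dots,Z_m$ be i.i.d. Let $\mathcal H$ be a countable class of $[0,1]$-valued functions that has, on any $2m$ points, a sup-norm cover of radius $1/m$ by at most $e^\Delta$ of its elements. Each of the following holds for all $h\in\mathcal H$ simultaneously with probability at least $1-e^{-\eta}$:
\[
\sum_ih(Z_i)\le3m\,\E h(Z_1)+2(\Delta+\eta)+4,\qquad m\,\E h(Z_1)\le3\sum_ih(Z_i)+2(\Delta+\eta)+4.
\]
\end{lemma}
\begin{proof}
Let $(Z_i')$ be an independent copy of the sample, and put $S=\sup_h\sum_i(h(Z_i)-3h(Z_i'))$. By Jensen's and Markov's inequalities, both claims follow from $\E e^{S/2}\le e^{\Delta+2}$.

Swap $Z_i$ and $Z_i'$ independently with probability $1/2$, which preserves the law of $S$, and condition on the unswapped points. Passing to the cover changes $S$ by at most $4$. For an element of the cover with values $v,w$ on the $i$-th pair, the $i$-th term equals $-(v+w)\pm2(v-w)$ with a uniform sign. The exponential moment of half this term is $e^{-(v+w)/2}\cosh(v-w)$, which is at most $1$ because $(v-w)^2\le v+w$. Multiply over $i$ and sum over the cover.
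\end{proof}

We always apply Lemma~\ref{lem:unif} with $\Delta=2d(n)$, so its additive term is at most $5D$.

\section{Near-maximizers of a Gaussian perturbation}\label{app:iso}

The next lemma holds for arbitrary offsets $L$. This is what allows the responses to depend on the perturbed points.

\begin{lemma}\label{lem:iso}
Let $P\subseteq\{0,1\}^n$ with $1\le|P|\le e^D$ and $D\ge\log(en)$. Let $L:P\to\mathbb R$ and $\kappa,\zeta>0$. Put $U_\gamma(v)=L(v)+\kappa\ip\gamma v$, let $v^*$ be its almost surely unique maximizer, and let
\[
K=\max\big\{\|v-v^*\|_1:\ v\in P,\ U_\gamma(v)\ge U_\gamma(v^*)-\zeta\big\}.
\]
Then for every $\theta\in(0,1]$,
\[
\E_\gamma K\le\theta\,\E_\gamma\|v^*\|_1+1+\frac{C\zeta^2D\log^2(en)}{\kappa^2\theta}.
\]
\end{lemma}

\begin{proof}
Let $\bar v$ attain the maximum defining $K$, and put $w=\E_\gamma\ip\gamma{v^*}$. Let $\mathcal A$ be the event that $\ip\gamma{v-v'}\le\sqrt{6D\|v-v'\|_1}$ for all $v,v'\in P$. A union bound gives $\Pb(\mathcal A^c)\le e^{2D}e^{-3D}\le1/n$.

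Fix an integer $i\ge i_0:=6D\zeta^2/\kappa^2$, and set $\tau=\zeta^2/(\kappa^2i)$, so that $\tau\le1/(6D)$. With $\tilde\gamma$ an independent copy of $\gamma$, let
\[
\gamma'=(1-\tau)\gamma+\sqrt{2\tau-\tau^2}\,\tilde\gamma,\qquad X=U_{\gamma'}(\bar v)-U_{\gamma'}(v^*).
\]
The vectors $v^*$ and $\bar v$ are still those defined from $\gamma$. We have
\[
\max_vU_{\gamma'}(v)\ge U_{\gamma'}(v^*)+X_+,\qquad\E U_{\gamma'}(v^*)=\E U_\gamma(v^*)-\tau\kappa w.
\]
Since $\gamma'$ has the same law as $\gamma$, also $\E\max_vU_{\gamma'}(v)=\E U_\gamma(v^*)$. Therefore
\begin{equation}\label{eq:OU}
\E X_+\le\tau\kappa w.
\end{equation}

Condition on a value of $\gamma$ in $\mathcal A\cap\{K\ge i\}$. Then $X$ is Gaussian, with standard deviation at least $\kappa\sqrt{\tau K}\ge\zeta$ and mean at least
\[
-\zeta-\tau\kappa\sqrt{6DK}\ge-2\kappa\sqrt{\tau K}.
\]
A standard Gaussian variable $N$ satisfies $\E(N-2)_+>1/120$, so the conditional mean of $X_+$ is at least $\zeta/120$. By \eqref{eq:OU},
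\[
\Pb(\mathcal A\cap\{K\ge i\})\le\frac{120\,\zeta w}{\kappa i}.
\]
Summing over $i\le n$ gives $\E_\gamma K\le i_0+1+120(\zeta/\kappa)\,w\log(en)$. Finally, Lemma~\ref{lem:gauss} gives $w\le D/\lambda+\frac\lambda2\E_\gamma\|v^*\|_1$. Choose $\lambda=\theta\kappa/(60\zeta\log(en))$.
\end{proof}

\section{A preliminary result for the proof of Theorem~\ref{thm:main}}\label{app:band}

Fix an epoch $k\ge2$ and a band $b$, and drop the index $b$. Write $\varphi_f(x)=\varphi_b(f,x)$, and call
\[
\psi_f=\big(\psi_b(f,x_s,u_s)\big)_{s\in I_{k-1}}\in\{0,1\}^n
\]
the \emph{pattern} of $f$. Let $\hat f_t(\gamma)$ be the oracle's answer for $W_t(\cdot\,;\gamma)$, and put $p_t(x)=\E_\gamma\varphi_{\hat f_t(\gamma)}(x)$. The function $p_t$ is determined before $x_t$ is drawn.

\begin{proposition}\label{prop:band}
With probability at least $1-5e^{-\eta}$, the following holds for all $f\in\cF$ and $t\in I_k$, with sums over $s\in I_k$, $s\le t$:
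\[
\sum_s\sigma g_s\big(\varphi_f(x_s)-p_s(x_s)\big)+\frac\eps2\sum_sp_s(x_s)\le\eps\sum_s\varphi_f(x_s)+\eps\|\psi_f\|_1+\frac{CD^2\log(en)}{\eps}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: uniform deviations.} Condition on the rounds before $I_{k-1}$, which fixes the center $a$. The pairs $(x_s,u_s)_{s\in I_{k-1}}$ are then i.i.d., and so are the covariates of $I_k$. With probability at least $1-3e^{-\eta}$, Lemma~\ref{lem:unif} gives, for all $f,f'\in\cF$,
\begin{align}
n\,\mu(|\varphi_f-\varphi_{f'}|)&\le3\|\psi_f-\psi_{f'}\|_1+5D,\label{eq:u1}\\
\|\psi_f\|_1&\le3n\,\mu(\varphi_f)+5D,\label{eq:u2}\\
\sum_{s\in I_k}|\varphi_f-\varphi_{f'}|(x_s)&\le6n\,\mu(|\varphi_f-\varphi_{f'}|)+5D.\label{eq:u3}
\end{align}
For \eqref{eq:u1} and \eqref{eq:u2}, apply the lemma to the binary functions $|\psi_b(f,\cdot)-\psi_b(f',\cdot)|$ and $\psi_b(f,\cdot)$, which have at most $G(2n)^2$ restrictions to $2n$ points, and integrate over $u$. For \eqref{eq:u3}, note that $\varphi_f(x)$ is a $2n$-Lipschitz function of $f(x)$. A cover of $\cF$ of radius $1/(8n^2)$ on $4n$ points then gives a suitable cover of size $G(32n^3)^2$.

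Put $r_s=\sigma g_s-\eps\in[-2,2]$. By \eqref{eq:u1} and \eqref{eq:u3},
\begin{equation}\label{eq:same}
\psi_f=\psi_{f'}\quad\Longrightarrow\quad\sum_{s\in I_k}|r_s|\,|\varphi_f-\varphi_{f'}|(x_s)\le70D.
\end{equation}
Steps 2 and 3 are deterministic consequences of \eqref{eq:u1}--\eqref{eq:same}.

\medskip\emph{Step 2: a Gibbs potential.} Let $\cF_0\subseteq\cF$ contain, for each pattern, the first hypothesis with that pattern in a fixed enumeration of $\cF$. Then $|\cF_0|\le e^D$, and $\cF_0$ is determined at the start of the epoch. Let $\rho_{s,\gamma}$ be the distribution on $\cF_0$ proportional to $e^{W_s(f;\gamma)}$. Define
\[
\Phi_s=\E_\gamma\log\sum_{f\in\cF_0}e^{W_s(f;\gamma)},\qquad E_s(x)=\E_\gamma\E_{f\sim\rho_{s,\gamma}}\big|\varphi_f(x)-\varphi_{\hat f_s(\gamma)}(x)\big|,
\]
where \eqref{eq:W} also defines $W_s$ for $s=2^{k+1}$. The function $E_s$ takes values in $[0,1]$ and is determined before $x_s$ is drawn.

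Center the exponent at the oracle's answer, and use $e^{2v}\le1+7v$ on $[0,1]$:
\[
\Phi_{s+1}-\Phi_s=\E_\gamma\log\E_{f\sim\rho_{s,\gamma}}e^{r_s\varphi_f(x_s)}\le r_sp_s(x_s)+7E_s(x_s).
\]
Lemma~\ref{lem:gauss} with $\lambda=2\eps/\kappa$ bounds the initial value by $\Phi_{2^k}\le D+\kappa^2D/(2\eps)$. For any $f\in\cF$, keeping only its representative in $\cF_0$ and using \eqref{eq:same} gives
\[
\Phi_{t+1}\ge\sum_sr_s\varphi_f(x_s)-\eps\|\psi_f\|_1-70D.
\]
Since $\kappa^2=D\log(en)$, these three inequalities yield
\begin{equation}\label{eq:pot}
\sum_sr_s\big(\varphi_f(x_s)-p_s(x_s)\big)\le\eps\|\psi_f\|_1+7\sum_sE_s(x_s)+\frac{CD^2\log(en)}\eps.
\end{equation}

\emph{Step 3: the mean of $E_s$.} Fix $s$. We apply Lemma~\ref{lem:iso} to the set of patterns, with
\[
L(v)=\sup\{W_s(f;0):\psi_f=v\},\qquad\zeta=72D,\qquad\theta=\eps/2016.
\]
Then $\max_vU_\gamma(v)=\sup_{f\in\cF}W_s(f;\gamma)$. Any $f$ within $\zeta$ of this supremum has its pattern within distance $K$ of $v^*$. The oracle's answer is such an $f$.

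By \eqref{eq:same}, the maximum of $W_s(\cdot\,;\gamma)$ over $\cF_0$ is within $70D$ of the supremum over $\cF$. The hypotheses more than $2D$ below that maximum have $\rho_{s,\gamma}$-mass at most $e^De^{-2D}\le1/n$. Hence
\[
\E_\gamma\E_{f\sim\rho_{s,\gamma}}\|\psi_f-\psi_{\hat f_s(\gamma)}\|_1\le2\,\E_\gamma K+1.
\]
Moreover $\|v^*\|_1\le\|\psi_{\hat f_s(\gamma)}\|_1+K$ and $\theta\le1/2$. Lemma~\ref{lem:iso} and then \eqref{eq:u2} give
\[
\E_\gamma K\le2\theta\,\E_\gamma\|\psi_{\hat f_s(\gamma)}\|_1+\frac{CD^2\log(en)}\theta\le6\theta n\,\mu(p_s)+\frac{CD^2\log(en)}\theta.
\]
By \eqref{eq:u1}, it follows that
\begin{equation}\label{eq:E}
\mu(E_s)\le36\theta\,\mu(p_s)+\frac{CD^2\log(en)}{\theta n}.
\end{equation}

\emph{Step 4: conclusion.} Apply the first part of Lemma~\ref{lem:mart} to $E_s(x_s)$ and the second part to $p_s(x_s)$. This is done without conditioning on the event of Step 1, and costs a further $2e^{-\eta}$ in probability. The epoch has $2n$ rounds, so on the intersection of all five events \eqref{eq:E} gives
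\[
7\sum_sE_s(x_s)\le1008\,\theta\sum_sp_s(x_s)+\frac{CD^2\log(en)}\theta.
\]
Since $1008\,\theta=\eps/2$, substituting this and $r_s=\sigma g_s-\eps$ into \eqref{eq:pot} proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix an epoch $k\ge2$. The intervals $[2^{-j},2^{1-j}]$, $1\le j\le k$, tile $[2^{-k},1]$. Therefore
\begin{equation}\label{eq:tile}
\sum_{b:\,\sigma_b=\sigma}A_b\varphi_b(f,x)=\big(\sigma(f(x)-a(x))-2^{-k}\big)_+.
\end{equation}
Each $\varphi_b(f,x)$ is nondecreasing in $\sigma_bf(x)$. Comparing with the constant functions $1$ and $0$, the positive bands contribute at most $1-a(x)$ to the prediction, and the negative bands subtract at most $a(x)$. This holds even when the bands use different hypotheses, so $\hat y_t\in[0,1]$.

A band vanishes unless it has the sign of $f(x)-a(x)$ and $A_b<|f(x)-a(x)|$. Summing a geometric series,
\begin{equation}\label{eq:sq}
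\sum_bA_b^2\psi_b(f,x,u)\le2(f(x)-a(x))^2,\qquad\sum_bA_b^2\varphi_b(f,x)\le2(f(x)-a(x))^2.
\end{equation}
Below, $\sum_s$ runs over $s\in I_k$ with $s\le t$, for an arbitrary $t\in I_k$.

\subsection{Summing the bands}
Let $p_{b,s}$ be the function $p_s$ of Appendix~\ref{app:band} for band $b$, and put
\[
m_s=a(x_s)+\sum_b\sigma_bA_b\,p_{b,s}(x_s),\qquad V_s=\sum_bA_b^2\,p_{b,s}(x_s),\qquad S_k(f)=\sum_{s\in I_{k-1}\cup I_k}(f(x_s)-a(x_s))^2.
\]
Multiply Proposition~\ref{prop:band} by $A_b$ and sum over the $2k$ bands. By \eqref{eq:tile}, the bands represent $f-a$ up to an error $2^{-k}$ per round, which totals at most $1$ over the epoch. With $\eps_b=cA_b$ and \eqref{eq:sq}, we obtain for all $f\in\cF$
\begin{equation}\label{eq:sum}
\sum_sg_s(f(x_s)-m_s)+\frac c2\sum_sV_s\le2c\,S_k(f)+\frac{CkD^2\log(en)}c.
\end{equation}

\subsection{The sampling error}
Let $\xi_s=\hat y_s-m_s\in[-1,1]$, and condition on the earlier rounds and on $(x_s,y_s)$. The oracle calls of round $s$ are independent, so $\E\xi_s=0$ and $\E\xi_s^2\le V_s/q$. Since $\ell'$ is $1$-Lipschitz,
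\[
-g_s\xi_s=\ell'(m_s+\xi_s,y_s)\,\xi_s\le Y_s:=\ell'(m_s,y_s)\,\xi_s+\xi_s^2.
\]
We have $|Y_s|\le2|\xi_s|$. Using $e^v\le1+v+v^2$ on $[-1,1]$ gives $\E e^{Y_s/2}\le\exp(3V_s/(2q))$. By Ville's inequality, with probability at least $1-e^{-\eta}$ and for all $t\in I_k$,
\begin{equation}\label{eq:samp}
\sum_sg_s(m_s-\hat y_s)\le\frac3q\sum_sV_s+2\eta\le\frac c2\sum_sV_s+2\eta.
\end{equation}

\subsection{The distance to the center}
Put $Q_k(f)=\sum_{s\in I_k}(f(x_s)-\hat y_s)^2$. The choice of $a$ gives $Q_{k-2}(a)\le Q_{k-2}(f)+1$, and hence
\[
\sum_{s\in I_{k-2}}(f(x_s)-a(x_s))^2\le2Q_{k-2}(f)+2Q_{k-2}(a)\le4Q_{k-2}(f)+2.
\]
Apply Lemma~\ref{lem:unif} to the class $\{(f-f')^2:f,f'\in\cF\}$, once on the $n/2$ covariates of $I_{k-2}$ and once on the $3n$ covariates of $I_{k-1}\cup I_k$. A cover of $\cF$ of radius $1/(12n)$ on $6n$ points is enough, and $72n^2\le64n^3$. The bounds are uniform in $f'$, so they apply to $f'=a$. With probability at least $1-2e^{-\eta}$, for all $f$,
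\begin{equation}\label{eq:center}
S_k(f)\le9n\,\mu\big((f-a)^2\big)+5D\le54\sum_{s\in I_{k-2}}(f(x_s)-a(x_s))^2+95D\le216\,Q_{k-2}(f)+CD.
\end{equation}

\subsection{Conclusion}
Epoch $k$ involves $10k+3$ failure events, each of probability at most $e^{-\eta}=\delta/(16\cdot4^k)$. Their total probability over all $k\ge2$ is less than $\delta$. Outside these events, add \eqref{eq:sum} and \eqref{eq:samp}, and use \eqref{eq:center} with $432c=\alpha/2$:
\begin{equation}\label{eq:epoch}
\sum_sg_s(f(x_s)-\hat y_s)\le\frac\alpha2Q_{k-2}(f)+\frac{CkD^2\log(en)}\alpha.
\end{equation}
On the other hand, strong convexity gives in every round
\[
\ell(\hat y_s,y_s)-\ell(f(x_s),y_s)\le g_s(f(x_s)-\hat y_s)-\frac\alpha2(f(x_s)-\hat y_s)^2.
\]
Sum this over $s\le T$. The linear terms of the first three rounds total at most $3$. Apply \eqref{eq:epoch} to each later epoch that has started by time $T$. For each such $k$, epoch $k-2$ is complete, so its negative quadratic terms cancel $\frac\alpha2Q_{k-2}(f)$.

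There are at most $\log_2T$ such epochs. In each of them $k\le\log_2T$, $n\le T$ and $D\le C(d(T)+\log(T/\delta))$. Taking the supremum over $f$ proves the regret bound. Finally, each round uses $2kq$ oracle calls on at most $3n$ points, and each epoch uses one more call for the center. \qed

\section{Proofs of the lower bounds}\label{app:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $\mu$ be uniform on $\{1,\dots,p\}$, and let $\cF$ be the set of all binary functions. Take $y_t=f^*(x_t)$ with $f^*$ uniform in $\cF$. The first occurrence of each covariate costs the learner at least $1/8$ in expectation. Since $T\ge p$, at least $(1-1/e)p\ge p/2$ covariates occur in expectation. The loss of $f^*$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
\emph{The instance.} Put
\[
\omega=(16T\log T)^{-1/2},\qquad B=\big\lceil2\sqrt{\log T}/\omega\big\rceil,\qquad\pi=(16BT)^{-1/2}.
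\]
A covariate consists of an index $\iota\in\{0,\dots,T\}$ and independent uniform signs $e_1,\dots,e_T$. With probability $1-\pi$ the index is $0$, and we call the covariate \emph{ordinary}. Otherwise the index is uniform on $\{1,\dots,T\}$, and the covariate is \emph{special}. Let $f_0\equiv1/2$. For $1\le j\le T$, let $f_j$ equal $1/2+\omega e_j$ if $\iota=0$, equal $1$ if $\iota=j$, and equal $1/2$ otherwise.

If the latest special covariate before round $t$ had index $i$ and occurred within the last $B$ rounds, we say that round $t$ \emph{targets} $i$. If round $t$ targets $i$ and $x_t$ is ordinary, the adversary sets $y_t=(1-e_i)/2$. In all other cases $y_t=1/2$.

By convexity, the excess loss of the learner over $f_0$ in round $t$ is at least $(\hat y_t-1/2)(1/2-y_t)$. Given the past, this quantity has mean $0$ if the round has no target, and mean
\begin{equation}\label{eq:gain}
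(1-\pi)\,\frac\omega2\,\Pb(\hat f_t=f_i\mid\text{past})
\end{equation}
if it targets $i$. All these means are nonnegative, so it is enough to bound their sum on one event.

\emph{A good event.} For large $T$, the following three properties hold together with probability at least $1/2$.
\begin{enumerate}
\item Special rounds are more than $B$ apart and have distinct indices. The failure probability is at most $\pi^2BT+\pi^2T\le1/8$.
\item At least $\pi T/4$ special rounds occur before time $T/2$. This has probability tending to $1$, because $\pi T\to\infty$.
\item For all $j$ and $t$, the sum of $\omega e_j(x_s)(1/2-y_s)$ over the ordinary rounds $s<t$ that do not target $j$ lies in $[-1/2,1/2]$. By the maximal Azuma inequality, the failure probability is at most $2T^{-7}$.
\end{enumerate}

\emph{The leader on this event.} Let $t$ be one of the $\lfloor1/\omega\rfloor$ rounds that follow a special round $s_0<T/2$ with index $i$. Consider the following event for the Gaussian variables of round $t$:
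\begin{itemize}
\item $\gamma_{s_0}\le-7$, and $|\gamma_s|\le2\sqrt{\log T}$ for all $s<t$;
\item for every $j$, the sum of $\omega\gamma_se_j(x_s)$ over ordinary rounds $s<t$ lies in $[-1/2,1/2]$.
\end{itemize}
Its probability is at least $\Pb(\gamma_{s_0}\le-7)-4/T$, which exceeds a positive constant for large $T$. On this event, measure the objective \eqref{eq:naive} relative to its value at $f_0$.
\begin{itemize}
\item A hypothesis whose index has not occurred has value at least $-1$.
\item A hypothesis whose index occurred before $s_0$ was targeted in $B$ ordinary rounds. Its value is at least $B\omega/2-\sqrt{\log T}-1\ge-1$.
\item The value of $f_i$ is at most $(1/8+\gamma_{s_0}/2)+1/2+T\omega^2/2+1<-1$. The terms come, in order, from its special round, the rounds targeting it, the quadratic part of the loss, and the two sums bounded above.
\end{itemize}
Hence $\hat f_t=f_i$. By \eqref{eq:gain}, each special round before time $T/2$ therefore contributes at least a positive constant to the sum of the conditional means. So $\E[\cR_T]$ is at least a constant multiple of $\pi T$, which is of order $T^{1/4}/\sqrt{\log T}$.
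\end{proof}

\end{document}
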